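\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\lin}{\mathsf{span}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\QQQ}{\mathbb{Q}}
\newcommand{\seq}{\omega^{<\omega}}
\newcommand{\re}{\mathord{\upharpoonright}}
\newcommand{\con}{{}^\frown}

\begin{document}

\title{On the topological stability of Borel pre-Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Scalars are real throughout. Using the Axiom of Choice, R.~Pol and J.~van Mill obtained infinite-dimensional pre-Hilbert spaces $X$ that are not homeomorphic to $X\times X$ and to $X\times\RRR$ respectively. We show that both phenomena already occur among Borel spaces. In fact, every infinite-dimensional separable Banach space contains:
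\begin{itemize}
\item A dense $G_{\delta\sigma}$ linear subspace $X$ that is not homeomorphic to $X\times Y$ for any space $Y$ with more than one point,
\item A dense $\sigma$-compact linear subspace $E$ such that $E^{n+1}$ does not embed in $E^n$ for any $n$.
\end{itemize}
The first space is also not homeomorphic to its closed unit ball, or to any of its proper linear subspaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

In what follows, vector spaces are real and normed spaces are separable. We write $X\approx Y$ when $X$ and $Y$ are homeomorphic, and embeddings are meant in the topological sense. A normed space is \emph{Borel} if it is a Borel subset of its completion. The remaining terminology is collected in Section \ref{section_preliminaries}.

By a celebrated theorem of M. I. Kadec \cite{kadec}, every infinite-dimensional Banach space $X$ is homeomorphic to $\ell^2$. In particular, $X\approx X\times\RRR$ and $X\approx X\times X$. Incomplete spaces come in many topological types, but one might hope that they retain these two stability properties. Whether this is so for pre-Hilbert spaces was a well-known problem of infinite-dimensional topology (see \cite{geoghegan}), to which \cite{pol_1984} and \cite{van_mill} gave the following answers.

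\begin{theorem}[Pol]\label{theorem_pol}
There is an infinite-dimensional pre-Hilbert space $X$ such that $X\not\approx X\times X$.
\end{theorem}

\begin{theorem}[van Mill]\label{theorem_van_mill}
Every infinite-dimensional Banach space has a dense linear subspace $X$ such that $X\not\approx X\times\RRR$.
\end{theorem}

W. Marciszewski strengthened Theorem \ref{theorem_pol} in \cite{marciszewski_1983} and shortened the proof of Theorem \ref{theorem_van_mill} in \cite{marciszewski_1998}, while S. A. Shkarin \cite{shkarin} gave an infinite-dimensional pre-Hilbert space that is homeomorphic to none of its closed hyperplanes.

The spaces of Pol and van Mill are built with the help of a well-ordering of the reals, and they are not Borel. On the other hand, the topological classification of incomplete normed spaces is mostly concerned with Borel spaces, starting with the $\sigma$-compact ones (see the problem list \cite{dobrowolski_mogilski}, as well as \cite{cauty_dobrowolski} and \cite{banakh_radul_zarichnyi}). Some pathologies are known in this class. T. Banakh \cite{banakh} showed that the linear span of the Erd\H{o}s space in $\ell^2$ is not a countable union of $Z$-sets, and T. Dobrowolski and W. Marciszewski \cite{dobrowolski_marciszewski} found an $F_{\sigma\delta\sigma}$ pre-Hilbert space $E$ with a retract $R$ such that $R\times E^\omega\not\approx E^\omega$. To our knowledge, however, both stability questions have remained open for Borel spaces. We will answer both in the negative.

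\begin{theorem}\label{theorem_main_borel}
Every infinite-dimensional Banach space has a dense $G_{\delta\sigma}$ linear subspace $X$ with the following properties:
\begin{enumerate}
\item $X\not\approx X\times Y$ for every topological space $Y$ with more than one point,
\item $X$ is not homeomorphic to any of its proper linear subspaces,
\item $X$ is not homeomorphic to its closed unit ball.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem_main_compact}
Every infinite-dimensional Banach space has a dense $\sigma$-compact linear subspace $E$ such that $E^{n+1}$ does not embed in $E^n$ for any $n\geq 1$.
\end{theorem}

Since a $G_\delta$ linear subspace of a Banach space is closed, Kadec's theorem shows that the Borel class in Theorem \ref{theorem_main_compact} is the least possible. We do not address whether the class in Theorem \ref{theorem_main_borel} can be lowered.

The proof of Theorem \ref{theorem_main_borel} is organized around two notions.

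\begin{definition}
A \emph{flat} in a normed space $X$ is a non-empty, convex, relatively open subset of a closed affine subspace of finite codimension in $X$. The \emph{codimension} of the flat is that of this affine subspace.
\end{definition}

\begin{definition}
A normed space $X$ \emph{has few maps} if for every continuous $h:X\longrightarrow X$ there are a flat $P$ in $X$, a continuous $\lambda:P\longrightarrow\RRR$ and a finite-dimensional linear subspace $W$ of $X$ such that $h(x)-\lambda(x)x\in W$ for every $x\in P$.
\end{definition}

The strategy of forcing maps to be finite-dimensional perturbations of multiples of the identity is due to van Mill \cite{van_mill}. He obtains this form on an open set, by applying the Baire category theorem to $X$. That is impossible here, because an incomplete Borel normed space is meager in itself. Instead, we will apply the Baire category theorem to a Polish subspace of $X$, chosen so that the closure of each of its non-empty open subsets contains a flat. A phenomenon of this kind also underlies the result of \cite{banakh} quoted above. Theorem \ref{theorem_unstable} shows that control on a single flat is enough, and Theorem \ref{theorem_few_maps} provides a Borel space with few maps. Theorem \ref{theorem_main_compact} is proved in Section \ref{section_compact} by counting dimensions.

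In both examples, the role of transfinite recursion is taken over by a rigid continuum of H. Cook. This continuum was applied by Pol \cite{pol_1995} to the problem of whether $C_p(K)$ is linearly homeomorphic to its square, and gluing its subcontinua together is a standard source of rigid spaces (see \cite{pultr_trnkova}).

\section{Preliminaries and terminology}\label{section_preliminaries}

We follow \cite{kechris} for descriptive set theory, \cite{engelking} for dimension theory, and \cite{spanier} for algebraic topology. The set of finite sequences of natural numbers is $\seq$. For $s\in\seq$, we write $|s|$ for its length, $s\re k$ for its initial segment of length $k$, and $s\con i$ for its extension by $i$. The graph of a function $f$ is denoted by $\Gr(f)$. A \emph{continuum} is a compact connected metrizable space with more than one point. The following result comes from \cite{cook} (see also \cite[Appendix A]{pultr_trnkova}, and \cite{mackowiak} for an arc-like example).

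\begin{theorem}[Cook]\label{theorem_cook}
There is a one-dimensional continuum $C$ such that, for every continuum $C'\subseteq C$, each continuous $f:C'\longrightarrow C$ is either constant or the inclusion.
\end{theorem}

Such a $C$ contains no arcs, so every path in $C$ is constant. Like any continuum, it contains infinitely many pairwise disjoint continua.

Homology will be singular, with coefficients in $\QQQ$. Suppose that $A$ is \emph{locally closed} in a space $Y$, which means that $A$ is a closed subset of some open $U\subseteq Y$. Set
$$
H_j(Y\,|\,A)=H_j(U,U\setminus A).
$$
By excision, this does not depend on $U$ up to isomorphism. Hence $H_j(Y\,|\,A)\cong H_j(Y'\,|\,g[A])$ for every open embedding $g:Y\longrightarrow Y'$. Since two open sets always form an excisive couple, the K\"unneth formula for pairs (see \cite[Section 5.3]{spanier}) reads
\begin{equation}\label{equation_kunneth}
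H_j(Y\times Y'\,|\,A\times A')\cong\bigoplus_{p+q=j}H_p(Y\,|\,A)\otimes H_q(Y'\,|\,A').
\end{equation}
Recall also that $H_j(\RRR^N\,|\,\{0\})$ is $\QQQ$ for $j=N$, and is $0$ otherwise.

\begin{proposition}\label{proposition_flat}
Let $P$ be a flat of codimension $N$ in a normed space $X$. Then $H_N(X\,|\,P)\cong\QQQ$, and $H_j(X\,|\,P)=0$ for $j\neq N$.
\end{proposition}
\begin{proof}
Let $M$ be the affine hull of $P$. The pair $(X,P)$ is homeomorphic to $(M\times\RRR^N,P\times\{0\})$, and $H_\ast(M\,|\,P)=H_\ast(P)$ is the homology of a point. Now apply (\ref{equation_kunneth}).
\end{proof}

\begin{proposition}\label{proposition_dense}
Let $X$ be a dense linear subspace of a Banach space $B$. If $P$ is a flat in $B$ then $P\cap X$ is a flat in $X$.
\end{proposition}
\begin{proof}
We only need to check that $P\cap X\neq\varnothing$. Let $M$ be the affine hull of $P$, and let $M_0=M-M$. The image of $X$ in the finite-dimensional space $B/M_0$ is a dense linear subspace, hence it is the whole space. So $B=M_0\oplus F$ for some finite-dimensional $F\subseteq X$. The projection onto $M_0$ along $F$ is continuous and maps $X$ into $X$, so $M_0\cap X$ is dense in $M_0$. As $M=p+M_0$ for some $p\in F$, the set $M\cap X$ is dense in $M$.
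\end{proof}

\section{A trick of Klee and spaces with few maps}\label{section_klee}

Our goal here is Theorem \ref{theorem_unstable}, which reduces Theorem \ref{theorem_main_borel} to the construction of a space with few maps. The point is that the maps in question preserve the groups $H_j(X\,|\,A)$, even when they are only defined on $A$. We will prove this by passing to graphs, a device that goes back to V. Klee \cite{klee}.

\begin{lemma}\label{lemma_klee}
Let $P$ be a flat in a normed space $X$, and let $h:P\longrightarrow Z$ be a homeomorphism onto a locally closed subset of $X$. Assume that there are a continuous $\lambda:P\longrightarrow\RRR\setminus\{0\}$ and a finite-dimensional linear subspace $W$ of $X$ such that $h(x)-\lambda(x)x\in W$ for every $x\in P$. Then $H_j(X\,|\,Z)\cong H_j(X\,|\,P)$ for every $j$.
\end{lemma}
\begin{proof}
Let $J$ be the component of $\RRR\setminus\{0\}$ that contains $\lambda[P]$, and set $\Lambda=J\times W$. Then $\Lambda\approx\RRR^d$, where $d=1+\dim W$.

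Suppose that $A$ is a closed subset of an open $U\subseteq X$, and that $\kappa:A\longrightarrow\Lambda$ is continuous. Identify $\Lambda$ with $\RRR^d$ for the moment, and use the Tietze theorem to extend $\kappa$ to a continuous $\widetilde{\kappa}:U\longrightarrow\RRR^d$. The homeomorphism $(x,u)\longmapsto(x,u+\widetilde{\kappa}(x))$ of $U\times\RRR^d$ carries $A\times\{0\}$ onto $\Gr(\kappa)$. Therefore (\ref{equation_kunneth}) yields
\begin{equation}\label{equation_graph}
H_{j+d}(X\times\Lambda\,|\,\Gr(\kappa))\cong H_j(X\,|\,A).
\end{equation}

Now define $\kappa:P\longrightarrow\Lambda$ by $\kappa(x)=(\lambda(x),h(x)-\lambda(x)x)$. The formula
$$
(x,t,w)\longmapsto(tx+w,t,w)
$$
defines a homeomorphism of $X\times\Lambda$ that carries $\Gr(\kappa)$ onto $\Gr(\kappa\circ h^{-1})$. It remains to apply (\ref{equation_graph}) to these two graphs.
\end{proof}

\begin{lemma}\label{lemma_injection}
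Let $X$ be an infinite-dimensional normed space with few maps, let $X_0$ be a closed linear subspace of finite codimension, and let $h:X_0\longrightarrow X$ be a continuous injection. Then there are a flat $P$ in $X$ with $P\subseteq X_0$, a continuous $\lambda:P\longrightarrow\RRR\setminus\{0\}$ and a finite-dimensional linear subspace $W$ of $X$ such that $h(x)-\lambda(x)x\in W$ for every $x\in P$.
\end{lemma}
\begin{proof}
Fix a continuous linear projection $\pi$ of $X$ onto $X_0$, and let $P_0$, $\lambda_0$ and $W_0$ be obtained by applying the definition to $h\circ\pi$. Pick $p\in P_0$ and set $u=p-\pi(p)$. Then $P_1=(P_0-u)\cap X_0$ contains $\pi(p)$, so it is a flat in $X$. Set $W=W_0+\RRR u$, and $\lambda(x)=\lambda_0(x+u)$ for $x\in P_1$. Since $\pi(x+u)=x$, we have $h(x)-\lambda(x)x\in W$ for every $x\in P_1$.

As $P_1$ contains simplices of every dimension, it admits no continuous injection into $W$. Hence $\lambda$ is non-zero at some point of $P_1$. Let $P$ be the intersection of $P_1$ with a sufficiently small open ball around this point.
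\end{proof}

\begin{theorem}\label{theorem_unstable}
Every infinite-dimensional normed space $X$ with few maps has properties $(1)$, $(2)$ and $(3)$ from Theorem \ref{theorem_main_borel}.
\end{theorem}
\begin{proof}
To prove (1), suppose that $g:X\times Y\longrightarrow X$ is a homeomorphism, where $Y$ has more than one point. Then $Y$ is metrizable and path-connected. Fix $y\in Y$, and notice that $H_0(Y\,|\,\{y\})=0$. Apply Lemma \ref{lemma_injection} to $X_0=X$ and $h(x)=g(x,y)$, and let $N$ be the codimension of the resulting flat $P$. The set $Z=h[P]=g[P\times\{y\}]$ is locally closed in $X$, so $H_N(X\,|\,Z)\cong\QQQ$ by Lemma \ref{lemma_klee} and Proposition \ref{proposition_flat}. However, (\ref{equation_kunneth}) and Proposition \ref{proposition_flat} give
$$
H_N(X\,|\,Z)\cong H_N(X\times Y\,|\,P\times\{y\})\cong H_N(X\,|\,P)\otimes H_0(Y\,|\,\{y\})=0,
$$
which is a contradiction.

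To prove (2), let $h$ be a homeomorphism of $X$ onto a linear subspace $X'$ of $X$, and let $P$, $\lambda$ and $W$ be given by Lemma \ref{lemma_injection}. Set $w(x)=h(x)-\lambda(x)x$, and let $q:X\longrightarrow X/X'$ be the algebraic quotient map. Then
$$
q(x)=-q(w(x))/\lambda(x)
$$
for every $x\in P$. In particular, $q$ maps the affine hull $M$ of $P$ into $q[W]$, so $X/X'$ has finite dimension $n$. Give this quotient the Euclidean topology. Since $q$ is continuous on $W$, the displayed formula shows that $q\re P$ is continuous, and hence that the affine map $q\re M$ is continuous. As $M$ is closed and has finite codimension, $q$ is continuous. Therefore $X\approx X'\times\RRR^n\approx X\times\RRR^n$, and (1) forces $n=0$.

To prove (3), let $\xi$ be a continuous linear functional on $X$ and $u\in X$ be such that $\xi(u)=1$. Set $X_0=\ker\xi$. The function $(x,t)\longmapsto t(u+x)/\|u+x\|$ is a homeomorphism of $X_0\times(0,1]$ onto $\{v\in X:\|v\|\leq 1\text{ and }\xi(v)>0\}$, which is open in the closed unit ball. So, if this ball were homeomorphic to $X$, there would be an open embedding $g:X_0\times(0,1]\longrightarrow X$. Apply Lemma \ref{lemma_injection} to $h(x)=g(x,1)$. Then $h[P]$ is locally closed in $X$, and Lemma \ref{lemma_klee} gives
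$$
H_\ast(X\,|\,P)\cong H_\ast(X\,|\,h[P])\cong H_\ast(X_0\times(0,1]\,|\,P\times\{1\}).
$$
The right-hand side vanishes by (\ref{equation_kunneth}), because $H_\ast((0,1]\,|\,\{1\})=0$. This contradicts Proposition \ref{proposition_flat}.
\end{proof}

\section{Trees of Cook continua}\label{section_trees}

Theorem \ref{theorem_cook} concerns maps defined on continua, whereas category arguments produce maps defined on open sets. In this section we build a compact space $T$ whose rigidity can be used on open sets (see Lemma \ref{lemma_rigid} and Corollary \ref{corollary_rigid}).

Suppose that for each $s\in\seq$ we are given a continuum $Y_s$, a \emph{root} $o_s\in Y_s$, and pairwise distinct \emph{attaching points} $a_{s,i}\in Y_s\setminus\{o_s\}$ for $i\in\omega$ that form a dense subset of $Y_s$. The corresponding \emph{tree} is the compact metrizable space
$$
L=\Big\{x\in\prod_{s\in\seq}Y_s:\text{for all }s\text{ and }i,\ x(s\con i)=o_{s\con i}\text{ or }x(s)=a_{s,i}\Big\}.
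$$
One should picture $Y_{s\con i}$ as glued by its root to the point $a_{s,i}$ of $Y_s$. For $x\in L$, the \emph{support} $\supp(x)=\{s:x(s)\neq o_s\}$ is closed under initial segments and linearly ordered by inclusion. Set
$$
L_s=\{x\in L:x(s\re k)=a_{s\re k,s(k)}\text{ for every }k<|s|\}.
$$
These sets are closed, $L_t\subseteq L_s$ when $t\supseteq s$, and $L_s\cap L_t=\varnothing$ when $s$ and $t$ are incomparable. Define the embedding $j_s:Y_s\longrightarrow L_s$ by requiring that $j_s(y)(s)=y$, and that $j_s(y)(r)=o_r$ whenever $r\not\subseteq s$. The following facts are immediate from the definitions:
\begin{itemize}
\item If $s\in\supp(x)$ then $x\in L_s$,
\item If $x\in L_s$ then $x(r)=o_r$ for every $r$ incomparable with $s$,
\item If $x\in L_s$ and $x(s)$ is not an attaching point then $x=j_s(x(s))$,
\item $j_{s\con i}(o_{s\con i})=j_s(a_{s,i})$.
\end{itemize}
The points with finite support are exactly those of $\bigcup_s j_s[Y_s]$. The other points will be called \emph{ends}. For every $\alpha\in\omega^\omega$ there is exactly one end $e_\alpha$ with support $\{\alpha\re k:k\in\omega\}$, and $e_\alpha=\lim_k j_{\alpha\re k}(o_{\alpha\re k})$. It follows that
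$$
L_s^{\mathsf{fin}}=\bigcup_{t\supseteq s}j_t[Y_t]
$$
is dense in $L_s$.

\begin{lemma}\label{lemma_tree}
Every tree $L$ has the following properties:
\begin{enumerate}
\item Each $L_s$ has non-empty interior,
\item Each non-empty open subset of $L$ contains some $L_s$,
\item If $L_s$ is covered by countably many closed sets, then one of them contains $L_t$ for some $t\supseteq s$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $U_s=\{x\in L:s\in\supp(x)\}$ is non-empty, open and contained in $L_s$, which gives (1).

For (2), consider a basic neighborhood of $x\in L$ that only restricts the coordinates in a finite set $F$. If $x=e_\alpha$ and $k$ exceeds the lengths of the members of $F$, then all points of $L_{\alpha\re k}$ agree with $x$ on $F$. If $x=j_s(y)$, use the fact that $Y_s$ has no isolated points to pick $i$ such that $a_{s,i}$ is as close to $y$ as required and no member of $F$ extends $s\con i$. Then all points of $L_{s\con i}$ agree with $x$ on $F\setminus\{s\}$ and take the value $a_{s,i}$ at $s$.

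For (3), the Baire category theorem and (2) yield $t$ such that $L_t$ is contained both in $U_s$ and in one of the given sets. Since $j_t(o_t)\in U_s$, we have $s\subseteq t$.
\end{proof}

From now on, fix pairwise disjoint continua $C_s\subseteq C$ for $s\in\seq$, where $C$ is given by Theorem \ref{theorem_cook}. Also fix roots $o_s$ and attaching points $a_{s,i}$ in $C_s$, and denote the resulting tree by $T$. By Lemma \ref{lemma_tree}, the space $T$ has no isolated points.

A \emph{thickening} of $T$ is a tree $L$ built from continua of the form $C_s\times I_s$, where $I_s$ is a compact convex subset of a Euclidean space with $0\in I_s$, the roots are $(o_s,0)$, and the attaching points have the form $(a_{s,i},z_{s,i})$. Forgetting the second coordinates gives a continuous function $\rho:L\longrightarrow T$. We regard $T$ as a thickening of itself, with $I_s=\{0\}$ and $\rho$ the identity.

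\begin{lemma}\label{lemma_rigid}
Let $L$ be a thickening of $T$, let $L_s^{\mathsf{fin}}\subseteq A\subseteq L_s$, and let $f:A\longrightarrow T$ be continuous. Then there is $t\supseteq s$ such that $f\re(A\cap L_t)$ either is constant or agrees with $\rho$.
\end{lemma}
\begin{proof}
We first show that, for every $t\supseteq s$, the function $f\circ j_t:C_t\times I_t\longrightarrow T$ either is constant or equals $\rho\circ j_t$. Since paths in $C$ are constant, this function does not depend on the second variable. By Theorem \ref{theorem_cook}, its $r$-th coordinate is constant for $r\neq t$, while its $t$-th coordinate is either constant or $(c,z)\longmapsto c$. Assume the latter. If $c\in C_t$ is neither the root nor an attaching point, then only one point of $T$ has $t$-th coordinate $c$, so $f(j_t(c,z))=\rho(j_t(c,z))$. Such $c$ are dense in $C_t$, hence $f\circ j_t=\rho\circ j_t$.

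If $f\circ j_t=\rho\circ j_t$ for every $t\supseteq s$, then $f$ agrees with $\rho$ on $A$ by density. Otherwise, fix $t\supseteq s$ such that $f\circ j_t$ has a constant value $p$, and pick $i$ such that $a_{t,i}\neq p(t)$. We check by induction on $|r|$ that $f\circ j_r$ has the constant value $p$ for every $r\supseteq t\con i$. The point $x=j_r(o_r,0)$ belongs to the range of $j_{r'}$, where $r'$ is the immediate predecessor of $r$, so $f(x)=p$. But $\rho(x)\neq p$, because $\rho(x)(t)=a_{t,i}$. Thus $f\circ j_r\neq\rho\circ j_r$, and $f\circ j_r$ must be constant with value $p$. By density, $f$ is constant on $A\cap L_{t\con i}$.
\end{proof}

\begin{corollary}\label{corollary_rigid}
There is a countable dense $Q\subseteq T$ such that $D=T\setminus Q$ has the following property. For every non-empty open $U\subseteq D$ and every continuous $f:U\longrightarrow T$, there is a non-empty open $V\subseteq U$ on which $f$ is either constant or the identity.
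\end{corollary}
\begin{proof}
Form $Q$ by choosing one end from each $T_s$. Then $Q$ and $D$ are both dense by Lemma \ref{lemma_tree}. Given $U$ and $f$, pick $s$ such that $T_s\cap D\subseteq U$, and apply Lemma \ref{lemma_rigid} with $A=T_s\cap D$ to obtain $t$. Let $V$ be the intersection of $D$ with the interior of $T_t$.
\end{proof}

\begin{proposition}\label{proposition_dimension}
The space $T$ embeds in $[0,1]^3$.
\end{proposition}
\begin{proof}
Let $F\subseteq\seq$ be finite, non-empty and closed under initial segments. Each $x\in T$ agrees on $F$ with $j_s(x(s))$, where $s$ is the longest member of $(\supp(x)\cap F)\cup\{\varnothing\}$. So the projection of $T$ to $\prod_{s\in F}C_s$ is a finite union of copies of the continua $C_s$, and it is one-dimensional by the sum theorem. Being an inverse limit of a sequence of such projections, $T$ has dimension at most $1$. The Menger--N\"obeling theorem completes the proof.
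\end{proof}

Fix an embedding $(\iota_1,\iota_2,\iota_3):T\longrightarrow[0,1]^3$, and let $\iota_0$ be the constant function $1$. Multiplying these four functions by countably many Urysohn functions, we obtain continuous $\psi_n:T\longrightarrow[0,1]$ for $n\in\omega$ with the following property:
\begin{itemize}
\item[$(\ast)$] For every finite $F\subseteq T$, every $c\in F$ and every $k\leq 3$, some $\psi_n$ agrees with $\iota_k$ on a neighborhood of $c$ and vanishes on a neighborhood of $F\setminus\{c\}$.
\end{itemize}
These functions will be used in both constructions.

\section{A Borel counterexample}\label{section_borel}

This section is devoted to the following theorem. Together with Theorem \ref{theorem_unstable}, it yields Theorem \ref{theorem_main_borel}.

\begin{theorem}\label{theorem_few_maps}
Every infinite-dimensional Banach space $B$ has a dense $G_{\delta\sigma}$ linear subspace with few maps.
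\end{theorem}

Let $Q$ and $D$ be as in Corollary \ref{corollary_rigid}, and notice that $D$ is Polish. Our space will be the span of $b[D]$, for a function $b$ that meets two competing demands. It will oscillate over a whole flat near each point of $Q$ (see Lemma \ref{lemma_oscillation}), and yet it will be possible to read off the terms of a sum $\sum_i t_ib(c_i)$, locally, by means of linear functionals (see Lemma \ref{lemma_decoding}).

Fix closed linear subspaces $B=B_0\supseteq B_1\supseteq\cdots$ with $\dim(B_n/B_{n+1})=(n+1)^2$, and set $O_n=\{v\in B_n:\|v\|<2^{-n}\}$.

\begin{lemma}\label{lemma_vectors}
There are $v_{n,k}\in O_n$ for $n,k\in\omega$ such that the following conditions hold for each $n$:
\begin{enumerate}
\item $\{v_{n,k}:k\geq 1\}$ is dense in $O_n$,
\item If $I\subseteq\{0,\ldots,n\}\times\omega$ and $|I|\leq(n+1)^2$, then the vectors $v_{m,k}$ for $(m,k)\in I$ are linearly independent modulo $B_{n+1}$.
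\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{O_{m,k}:k\geq 1\}$ be a base for $O_m$ consisting of non-empty sets, and let $O_{m,0}=O_m$. Order $\omega\times\omega$ in type $\omega$, and choose the vectors one at a time. At stage $(m,k)$, consider all subspaces $B_{n+1}+\lin(F)$, where $n\geq m$ and $F$ consists of fewer than $(n+1)^2$ of the vectors chosen so far. There are countably many of them, and they are closed. None of them contains $B_m$, since $\dim(B_m/B_{n+1})\geq(n+1)^2$. By the Baire category theorem in $B_m$, we can choose $v_{m,k}\in O_{m,k}$ outside all of them. Condition (1) is clear. Condition (2) follows by considering the vector chosen last in a supposed linear dependence.
\end{proof}

Enumerate $Q=\{q_n:n\in\omega\}$ without repetitions. For each $n$, pick distinct points $c_{n,k}\in D$ for $k\geq 1$ that converge to $q_n$. Then pick continuous $\varphi_{n,k}:T\longrightarrow[0,1]$ for $k\geq 1$ with $\varphi_{n,k}(c_{n,k})=1$, whose closed supports are pairwise disjoint, miss $q_n$, and converge to $q_n$ as $k\to\infty$. For fixed $n$, every point of $T\setminus\{q_n\}$ has a neighborhood that meets at most one of these supports. For $c\in T$, define
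$$
w_n(c)=\psi_n(c)v_{n,0}+\sum_{k\geq 1}\varphi_{n,k}(c)v_{n,k}\qquad\text{and}\qquad b(c)=\sum_{n\in\omega}w_n(c).
$$
Each $w_n$ takes values in $B_n$, is bounded in norm by $2^{1-n}$, and is continuous at every point other than $q_n$. Hence $b$ is continuous on $D$, and $b-w_n$ is continuous at $q_n$. Set
$$
X=\lin(b[D]).
$$

\begin{lemma}\label{lemma_oscillation}
The space $X$ is dense in $B$. Furthermore, for every non-empty open $V\subseteq D$, the closure of $b[V]$ in $X$ contains a flat in $X$.
\end{lemma}
\begin{proof}
For each $n$, we have
$$
b(c_{n,k})-v_{n,k}=(b-w_n)(c_{n,k})+\psi_n(c_{n,k})v_{n,0}\longrightarrow b(q_n)
$$
as $k\to\infty$. By Lemma \ref{lemma_vectors}, every point of $O_n$ is the limit of a subsequence of $(v_{n,k}:k\geq 1)$. So every point of $b(q_n)+O_n$ is the limit of a subsequence of $(b(c_{n,k}):k\geq 1)$. The case $n=0$ shows that the closure of $X$ has non-empty interior in $B$, hence $X$ is dense.

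Now write $V=V'\cap D$ with $V'$ open in $T$, and pick $n$ such that $q_n\in V'$. Then $c_{n,k}\in V$ for all large $k$, so the closure of $b[V]$ in $B$ contains $b(q_n)+O_n$. This set is a flat in $B$, and Proposition \ref{proposition_dense} applies.
\end{proof}

\begin{lemma}\label{lemma_decoding}
Let $F\subseteq D$ be finite, and let $m\in\omega$. Then there are a neighborhood $U$ of $F$ in $D$ and a continuous linear functional $\xi$ on $B$ such that $\xi(b(c))=\psi_m(c)$ for every $c\in U$.
\end{lemma}
\begin{proof}
Fix $n\geq\max\{m,|F|\}$. Choose $U$ so that, for each $l\leq n$, at most $|F|$ of the functions $\varphi_{l,k}$ are not identically zero on $U$. Let $I$ consist of the indices $(l,k)$ of these functions, together with $(l,0)$ for $l\leq n$. Then $|I|\leq(n+1)(|F|+1)\leq(n+1)^2$. By Lemma \ref{lemma_vectors}, there is a linear functional $\xi$ on $B$ that vanishes on $B_{n+1}$, satisfies $\xi(v_{m,0})=1$, and vanishes at $v_{l,k}$ for all other $(l,k)\in I$. It is continuous because $B_{n+1}$ is closed and has finite codimension. For $c\in U$, we have $\xi(w_m(c))=\psi_m(c)$, and $\xi(w_l(c))=0$ for every other $l\leq n$. Finally, $\sum_{l>n}w_l(c)\in B_{n+1}$.
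\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_few_maps}]
We have already seen that $X$ is dense. In this proof, we identify $T$ with a subset of $\RRR^3$ through $(\iota_1,\iota_2,\iota_3)$. Call a finite sequence $(U_i:i<k)$ of open subsets of $D$ \emph{readable} if there are continuous linear maps $\xi_i:B\longrightarrow\RRR$ and $\Xi_i:B\longrightarrow\RRR^3$ for $i<k$ such that
$$
\xi_i(b(c))=\delta_{ij}\qquad\text{and}\qquad\Xi_i(b(c))=\delta_{ij}c
$$
whenever $i,j<k$ and $c\in U_j$, where $\delta_{ij}$ is the Kronecker symbol. The \emph{cell} of such a sequence is
$$
S=\Big\{\sum_{i<k}t_ib(c_i):t_i\in\RRR\setminus\{0\}\text{ and }c_i\in U_i\text{ for every }i<k\Big\},
$$
where $S=\{0\}$ if $k=0$. For $x=\sum_{i<k}t_ib(c_i)$ as above, we have
\begin{equation}\label{equation_reading}
t_i=\xi_i(x)\qquad\text{and}\qquad c_i=\Xi_i(x)/\xi_i(x).
\end{equation}

\smallskip

\noindent\textbf{Claim 1.} The space $X$ is a union of countably many cells, and each cell is a $G_\delta$ subset of $B$.

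\noindent\textit{Proof of Claim 1.} Fix a countable base for $D$. Given $x\in X$, write $x=\sum_{i<k}t_ib(c_i)$ with the $c_i\in D$ distinct and the $t_i$ non-zero. By $(\ast)$ and $4k$ applications of Lemma \ref{lemma_decoding}, all sufficiently small basic neighborhoods $U_i$ of the $c_i$ form a readable sequence. Its cell contains $x$, and there are only countably many finite sequences of basic sets. By (\ref{equation_reading}), the cell of any readable sequence is homeomorphic to $\prod_{i<k}\big((\RRR\setminus\{0\})\times U_i\big)$. So it is Polish, hence $G_\delta$ in $B$. $\blacksquare$

\smallskip

\noindent\textbf{Claim 2.} The space $X$ has few maps.

\noindent\textit{Proof of Claim 2.} Let $h:X\longrightarrow X$ be continuous, and set $g=h\circ(b\re D)$. By Claim 1 and the Baire category theorem in $D$, there is a cell $S$ such that $A=g^{-1}[S]$ is dense in some non-empty open $V\subseteq D$. Let $\xi_i$ and $\Xi_i$ for $i<k$ be linear maps associated to $S$. The continuous functions $\xi_i\circ g$ have no zeros on $A$, so after shrinking $V$ we can assume that they have no zeros on $V$. Define continuous functions $f_i:V\longrightarrow\RRR^3$ by
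$$
f_i(c)=\Xi_i(g(c))/\xi_i(g(c)).
$$
By (\ref{equation_reading}), for every $c\in A\cap V$ we have $f_i(c)\in D$ and
\begin{equation}\label{equation_expansion}
h(b(c))=\sum_{i<k}\xi_i(h(b(c)))\,b(f_i(c)).
\end{equation}
Since $T$ is closed in $\RRR^3$, each $f_i$ maps $V$ into $T$. Using Corollary \ref{corollary_rigid}, shrink $V$ another $k$ times, so that each $f_i$ is either the identity or constant. Let $J$ be the set of those $i$ for which $f_i$ is the identity. For $i\notin J$, the value $c_i$ of $f_i$ belongs to $D$, because $A\cap V\neq\varnothing$. Set
$$
W=\lin\{b(c_i):i<k\text{ and }i\notin J\}\qquad\text{and}\qquad\lambda=\sum_{i\in J}\xi_i\circ h.
$$
Then $W$ is a finite-dimensional subspace of $X$, and $\lambda$ is continuous on all of $X$. So
$$
Z=\{x\in X:h(x)-\lambda(x)x\in W\}
$$
is closed in $X$. By (\ref{equation_expansion}), it contains $b[A\cap V]$, which is dense in $b[V]$. Therefore $Z$ contains a flat by Lemma \ref{lemma_oscillation}. $\blacksquare$

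\smallskip

The two claims show that $X$ is as required.
\end{proof}

\section{A $\sigma$-compact counterexample}\label{section_compact}

It remains to prove Theorem \ref{theorem_main_compact}, for which no homology is needed. Algebraically, our space will be a direct sum of small vector spaces $E_x$ indexed by the points of $T$. The rigidity of $T$ will force an embedding of $E^{n+1}$ into $E^n$ to respect the index on a suitable compact set, up to a fixed finite-dimensional error, and this will leave too few dimensions.

Set $m_k=(k+1)!$, so that
\begin{equation}\label{equation_growth}
(1+m_0+\cdots+m_k)/m_k\longrightarrow 1\qquad\text{and}\qquad m_k\longrightarrow\infty.
\end{equation}
Let $G_s$ be a Euclidean space of dimension $m_{|s|}$ for $s\in\seq$. Let $G$ be the Hilbert sum of these spaces and of one more line, spanned by a unit vector $u$. Let $I_s$ be the closed ball in $G_s$ with center $0$ and radius $\varepsilon_s>0$, where $\sum_s\varepsilon_s^2<\infty$. Then $\prod_sI_s$, with the product topology, is a compact subset of $G$ orthogonal to $u$.

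Every non-empty open subset of $C_s$ contains infinitely many attaching points. So we can choose $z_{s,i}\in I_s^\omega$ in such a way that $\{(a_{s,i},z_{s,i}):i\in\omega\}$ is dense in $C_s\times I_s^\omega$. For $l\in\omega$, let $K_l$ be the thickening of $T$ built from the continua $C_s\times I_s$ with attaching points $(a_{s,i},z_{s,i}(l))$. We view $K_l$ as a compact subset of $T\times G$. For $x\in T$, set
$$
E_x=\lin\{u+y:(x,y)\in K_l\text{ for some }l\in\omega\}.
$$

\begin{lemma}\label{lemma_fibers}
Each $E_x$ is spanned by a countable set. Furthermore, if $x=j_t(c)$, where $c\in C_t$ is not an attaching point, then $\dim E_x\leq 1+m_0+\cdots+m_{|t|}$.
\end{lemma}
\begin{proof}
If $x$ is an end and $(x,y)\in K_l$, then $(x,y)$ is the end of $K_l$ with the same support as $x$. So each $l$ contributes only one vector to the definition of $E_x$.

In general, if $(x,y)\in K_l$ and $y(s)\neq 0$, then $s$ belongs to the support of $(x,y)$, hence $x\in T_s$. If $x$ has finite support, then $x\in T_s$ for only finitely many $s$, and $E_x$ is contained in the sum of $\RRR u$ and the corresponding spaces $G_s$. When $x=j_t(c)$ and $c$ is not an attaching point, these $s$ are precisely the initial segments of $t$.
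\end{proof}

Let $\ell^2(G)$ be the Hilbert space of square-summable sequences in $G$. For $x\in T$ and $y\in G$, define
$$
x\otimes y=(2^{-n}\psi_n(x)y:n\in\omega)\in\ell^2(G).
$$
This is continuous in $(x,y)$ and linear in $y$. By $(\ast)$, if $\sum_{i<k}x_i\otimes y_i=0$ and the $x_i$ are distinct, then every $y_i$ is $0$. Set
$$
E'=\lin\{x\otimes y:x\in T\text{ and }y\in E_x\}.
$$
Then $E'$ is infinite-dimensional. Each of its elements can be written as $\sum_{i<k}x_i\otimes y_i$, with the $x_i$ distinct and $y_i\in E_{x_i}\setminus\{0\}$, in a way that is unique up to the order of the terms.

\begin{lemma}\label{lemma_pieces}
The space $E'$ is a countable union of compact sets $S$ with the following property. There are $k\in\omega$ and continuous functions $f_i:S\longrightarrow T$ and $g_i:S\longrightarrow G$ for $i<k$ such that $g_i(v)\in E_{f_i(v)}$ and $v=\sum_{i<k}f_i(v)\otimes g_i(v)$ for every $v\in S$.
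\end{lemma}
\begin{proof}
The set $\{(x,y)\in T\times G:y\in E_x\}$ is the union of the compact sets
$$
\Big\{\Big(x,\sum_{i<p}t_i(u+y_i)\Big):x\in T,\ |t_i|\leq q\text{ and }(x,y_i)\in K_{l_i}\text{ for every }i<p\Big\},
$$
where $p,q,l_0,\ldots,l_{p-1}\in\omega$. So its relatively open subset $R=\{(x,y):y\in E_x\setminus\{0\}\}$ is a union of compact sets $R_p$ for $p\in\omega$. Let $\mathcal{R}$ be the countable family of all sets $R_p\cap(\overline{U}\times G)$, where $U$ ranges over a countable base for $T$.

Suppose that $N_0,\ldots,N_{k-1}\in\mathcal{R}$ have pairwise disjoint projections to $T$. By the uniqueness noted above, the continuous function
$$
((x_i,y_i):i<k)\longmapsto\sum_{i<k}x_i\otimes y_i
$$
is injective on the compact set $\prod_{i<k}N_i$. Hence it is a homeomorphism onto its range $S$, and the coordinates of its inverse are the desired functions. The countably many sets $S$ obtained in this way cover $E'$.
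\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main_compact}]
Let $B$ be an infinite-dimensional Banach space. There is a bounded operator from $\ell^2$ to $B$ with dense range, and restricting it to the orthogonal complement of its kernel makes it injective. Since this complement and the closure of $E'$ are both infinite-dimensional separable Hilbert spaces, we obtain a continuous linear injection $\Phi:E'\longrightarrow B$ with dense range. Set $E=\Phi[E']$. By Lemma \ref{lemma_pieces}, the space $E$ is a countable union of compact sets $\Phi[S]$, and $\Phi^{-1}$ is continuous on each of them.

Fix $n\geq 1$. Let $L$ be the thickening of $T$ built from the continua $C_s\times I_s^{n+1}$ with attaching points $(a_{s,i},z_{s,i}(0),\ldots,z_{s,i}(n))$, viewed as a subset of $T\times G^{n+1}$. If $(x,y_0,\ldots,y_n)\in L$ then $(x,y_l)\in K_l$ for every $l\leq n$. Since $u+y_l\neq 0$, it follows that
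$$
(x,y_0,\ldots,y_n)\longmapsto\big(\Phi(x\otimes(u+y_l)):l\leq n\big)
$$
is a continuous injection of $L$ into $E^{n+1}$. So it will be enough to show that no continuous $h:L\longrightarrow E^n$ is injective.

Given such an $h$, let $h_0,\ldots,h_{n-1}:L\longrightarrow E'$ be its coordinates followed by $\Phi^{-1}$. By Lemma \ref{lemma_tree}(3), there is $s$ such that each $h_l$ maps $L_s$ into one of the sets $S$ from Lemma \ref{lemma_pieces}. In particular, each $h_l\re L_s$ is continuous. Therefore
$$
h_l(p)=\sum_{i<k_l}f_{l,i}(p)\otimes g_{l,i}(p)
$$
for every $p\in L_s$, where $f_{l,i}:L_s\longrightarrow T$ and $g_{l,i}:L_s\longrightarrow G$ are continuous and $g_{l,i}(p)\in E_{f_{l,i}(p)}$.

By finitely many applications of Lemma \ref{lemma_rigid}, we can extend $s$ so that each $f_{l,i}$ either is constant or agrees with $\rho$ on $L_s$. If $f_{l,i}$ is constant, then Lemma \ref{lemma_fibers} shows that $g_{l,i}[L_s]$ is covered by countably many finite-dimensional (hence closed) subspaces of $G$. By Lemma \ref{lemma_tree}(3), we can extend $s$ further so that one of these subspaces suffices for each such pair $(l,i)$. We conclude that there is a finite-dimensional linear subspace $W$ of $\ell^2(G)$ such that
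\begin{equation}\label{equation_index}
h_l(p)\in\big(\rho(p)\otimes E_{\rho(p)}\big)+W
\end{equation}
for every $p\in L_s$ and $l<n$.

Using (\ref{equation_growth}), pick $k\geq|s|$ such that
$$
(n+1)m_k>n(1+m_0+\cdots+m_k+\dim W).
$$
Let $t\supseteq s$ have length $k$, and let $c\in C_t$ be a point that is not an attaching point. Then $Z=j_t[\{c\}\times I_t^{n+1}]\subseteq L_s$ is homeomorphic to a cube of dimension $(n+1)m_k$, and $\rho$ is constant on $Z$, with value the point $j_t(c)$ of $T$. By (\ref{equation_index}) and Lemma \ref{lemma_fibers}, the set $h[Z]$ lies in a linear subspace of $E^n$ of dimension at most $n(1+m_0+\cdots+m_k+\dim W)$. A cube admits no continuous injection into a Euclidean space of smaller dimension, so $h$ is not injective.
\end{proof}

\begin{corollary}
There is an infinite-dimensional $\sigma$-compact pre-Hilbert space whose finite powers are pairwise non-homeomorphic.
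\end{corollary}
\begin{proof}
Apply Theorem \ref{theorem_main_compact} to $\ell^2$, and use the fact that $E^{n+1}$ embeds in $E^m$ whenever $m>n$.
\end{proof}

\begin{thebibliography}{DMo}

\bibitem[Ba]{banakh}\textsc{T. Banakh.} Some properties of the linear hull of the Erd\H{o}s set in $\ell^2$. \emph{Bull. Polish Acad. Sci. Math.} \textbf{47} (1999), 385--392.

\bibitem[BRZ]{banakh_radul_zarichnyi}\textsc{T. Banakh, T. Radul, M. Zarichnyi.} \emph{Absorbing sets in infinite-dimensional manifolds.} VNTL Publishers, Lviv, 1996.

\bibitem[CD]{cauty_dobrowolski}\textsc{R. Cauty, T. Dobrowolski.} Applying coordinate products to the topological identification of normed spaces. \emph{Trans. Amer. Math. Soc.} \textbf{337:2} (1993), 625--649.

\bibitem[Co]{cook}\textsc{H. Cook.} Continua which admit only the identity mapping onto non-degenerate subcontinua. \emph{Fund. Math.} \textbf{60} (1967), 241--249.

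\bibitem[DMa]{dobrowolski_marciszewski}\textsc{T. Dobrowolski, W. Marciszewski.} Failure of the Factor Theorem for Borel pre-Hilbert spaces. \emph{Fund. Math.} \textbf{175:1} (2002), 53--68.

\bibitem[DMo]{dobrowolski_mogilski}\textsc{T. Dobrowolski, J. Mogilski.} Problems on topological classification of incomplete metric spaces. In \emph{Open problems in topology}, edited by J. van Mill and G. M. Reed. North-Holland, Amsterdam, 1990, 409--429.

\bibitem[En]{engelking}\textsc{R. Engelking.} \emph{Theory of dimensions, finite and infinite.} Heldermann Verlag, Lemgo, 1995.

\bibitem[Ge]{geoghegan}\textsc{R. Geoghegan} (editor). Open problems in infinite-dimensional topology. \emph{Topology Proc.} \textbf{4:1} (1979), 287--338.

\bibitem[Ka]{kadec}\textsc{M. I. Kadec.} Proof of the topological equivalence of all separable infinite-dimensional Banach spaces. \emph{Funct. Anal. Appl.} \textbf{1} (1967), 53--62.

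\bibitem[Ke]{kechris}\textsc{A. S. Kechris.} \emph{Classical descriptive set theory.} Springer-Verlag, New York, 1995.

\bibitem[Kl]{klee}\textsc{V. L. Klee.} Some topological properties of convex sets. \emph{Trans. Amer. Math. Soc.} \textbf{78} (1955), 30--45.

\bibitem[Mk]{mackowiak}\textsc{T. Ma\'{c}kowiak.} Singular arc-like continua. \emph{Dissertationes Math.} \textbf{257} (1986).

\bibitem[Ma1]{marciszewski_1983}\textsc{W. Marciszewski.} A pre-Hilbert space without any continuous map onto its own square. \emph{Bull. Polish Acad. Sci. Math.} \textbf{31} (1983), 393--397.

\bibitem[Ma2]{marciszewski_1998}\textsc{W. Marciszewski.} On van Mill's example of a normed $X$ with $X\not\approx X\times\RRR$. \emph{Proc. Amer. Math. Soc.} \textbf{126:1} (1998), 319--321.

\bibitem[vM]{van_mill}\textsc{J. van Mill.} Domain invariance in infinite-dimensional linear spaces. \emph{Proc. Amer. Math. Soc.} \textbf{101:1} (1987), 173--180.

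\bibitem[Po1]{pol_1984}\textsc{R. Pol.} An infinite-dimensional pre-Hilbert space not homeomorphic to its own square. \emph{Proc. Amer. Math. Soc.} \textbf{90:3} (1984), 450--454.

\bibitem[Po2]{pol_1995}\textsc{R. Pol.} On metrizable $E$ with $C_p(E)\not\cong C_p(E)\times C_p(E)$. \emph{Mathematika} \textbf{42} (1995), 49--55.

\bibitem[PT]{pultr_trnkova}\textsc{A. Pultr, V. Trnkov\'a.} \emph{Combinatorial, algebraic and topological representations of groups, semigroups and categories.} North-Holland, Amsterdam, 1980.

\bibitem[Sh]{shkarin}\textsc{S. A. Shkarin.} An infinite-dimensional separable pre-Hilbert space non-homeomorphic to any of its closed hyperplanes. \emph{Izv. Math.} \textbf{63:6} (1999), 1263--1273.

\bibitem[Sp]{spanier}\textsc{E. H. Spanier.} \emph{Algebraic topology.} McGraw-Hill, New York, 1966.

\end{thebibliography}
\end{document}
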